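# Ballistic aggregation of model cohesive powders: proof of fractality and explicit bounds on the fractal dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Methods of integral geometry are applied to the aggregation stage by which loose packings of cohesive disks are assembled. With rolling resistance (RR) and slow collisions, this stage is described by ballistic cluster–cluster aggregation, the fractal character of which has so far rested on simulations. We prove it in the dilute limit. When two aggregates of arbitrary shapes collide, the expected convex-hull perimeter of the product is at least $1+3/(2\pi)$ times the average of the two initial perimeters. This factor exceeds the value $\sqrt2$ of compact growth. Together with a converse inequality, it yields $1.05\le d_F\le1.776$ for the fractal dimension in hierarchical aggregation, and the solid fraction of an $N$-grain aggregate decays at least as fast as $N^{-0.126}$. Collisions between randomly chosen partners of unequal masses give $d_F<1.89$. The upper bound 1.776 is unaffected by local rearrangements, whatever coordination number they produce, and $d_F$ stays below 2 under a limited amount of rolling at contacts.

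## I. INTRODUCTION

Fine cohesive powders can stay in equilibrium at much lower solid fractions than sands or glass beads [1]. Their structure depends on the way they are assembled.

Gilabert, Roux and Castellanos [2] studied this dependence by simulating adhesive, frictional disks. Direct compression gave dense packings, whereas loose ones were obtained if the grains first aggregated. Density correlations in the loose samples were fitted to a fractal law up to about ten grain diameters. The fits gave $d_F=1.53\pm0.04$ with RR, compatible with the value $1.55\pm0.02$ of ballistic aggregation even when the coordination number differed, and $d_F\simeq1.93$ without RR. Later simulations addressed the consolidation of those samples [3] and loose packings of adhesive spheres [4]. Stable packings of vanishing density have also been designed [5], but they do not result from random assembling.

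Ballistic cluster–cluster aggregation goes back to Sutherland [6]. Its fractal dimension was measured by Meakin [7] and, in the hierarchical version, by Jullien [8]. Refs. [9,10] review the subject, and the effects of restructuring were simulated in [11]. Analytical arguments exist for high space dimensions, in which aggregates may be treated as transparent to one another [12]. They do not apply in the plane, where connected aggregates cannot cross.

An exponent fitted over a limited range does not establish fractality. Ballistic growth by addition of *single* grains, for instance, gives porous clusters that are nevertheless regarded as compact on large scales [9]. As to rigorous results, Kesten's theorem for diffusion-limited growth [13] bounds cluster sizes from above, whereas looseness requires a bound from below. We know of no proof that planar ballistic cluster–cluster aggregates have $d_F<2$.

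The present paper supplies one, with the following features:

- steric exclusion is treated exactly, and the basic inequality holds for *all* aggregate shapes;
- the bounds are *explicit* and extend to arbitrarily large aggregates;
- they apply to individual aggregates as well as to averages;
- unequal masses and rearrangements of the contact network are allowed for.

The model and the results are presented in Section II. Section III deals with one collision, and Section IV with the geometry of large aggregates. Rearrangements are studied in Section V, and Section VI concludes. Two derivations are given in appendices.

## II. MODEL MATERIAL

### A. System definition

As in [2], grains are disks with independent diameters, uniformly distributed between $a/2$ and $a$. We take the limit of rigid grains. An *aggregate* is a finite connected union of closed disks with disjoint interiors. With RR, a loop-free aggregate is rigid, and it is in equilibrium under zero pressure with vanishing contact forces [2].

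Unit vectors are identified with their polar angles, and $|X|$ denotes the area of a set $X$. Aggregate $A$ has convex hull $K_A$, support function $h_A(u)=\max_{\mathbf x\in A}\mathbf x\cdot u$, and width $w_A(u)=h_A(u)+h_A(-u)$. We measure its size by the perimeter of $K_A$, which is given by Cauchy's formula [14]:

$$L_A=\int_0^{2\pi}h_A\,du=\int_0^{\pi}w_A\,du. \tag{1}$$

$L_A$ lies between 2 and $\pi$ times the diameter of $A$. If two aggregates touch, the perimeter $L_{AB}$ of the hull of their union satisfies

$$\max(L_A,L_B)\le L_{AB}\le L_A+L_B. \tag{2}$$

### B. Collision law

Aggregate $A$ is held fixed. Aggregate $B$ is turned by an angle $\phi$ and keeps that orientation during its flight. We still denote it by $B$. It is translated by

$$\mathbf r(t)=p\,n+t\,v,$$

where $v$ is the direction of flight, $n$ the perpendicular unit vector, $p$ the impact parameter, and $t$ increases from $-\infty$. It sticks at the first position $\mathbf r^*$ that belongs to the *excluded region*

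$$M=A-B=\{\mathbf x-\mathbf y:\ \mathbf x\in A,\ \mathbf y\in B\}.$$

Since $M$ is connected, a collision occurs exactly when $p$ lies in an interval $J$ of length $W(n)=w_A(n)+w_B(n)$.

The triple $(\phi,v,p)$ is uniformly distributed among those leading to a collision. Brackets will denote uniform averages over $\phi$ and $v$. For given $A$ and $B$, the expectation of a quantity $X$ is then

$$\mathbb E X=\frac1{\overline W}\Big\langle\int_JX\,dp\Big\rangle,\qquad \overline W=\langle W\rangle=\frac{L_A+L_B}{\pi}. \tag{3}$$

Under this law $\phi$ remains uniformly distributed.

### C. Assembling procedures

In the *hierarchical* procedure, $N$ is a power of 2, and an $N$-grain aggregate results from the collision of two independent $N/2$-grain ones. In the *polydisperse* procedure, one starts with $N$ isolated grains and repeatedly collides a uniformly chosen pair of aggregates until only one is left.

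Let $L_N$ be the final perimeter and $\ell_N$ its mean. The fractal dimension is defined by $N\sim\ell_N^{d_F}$. We do not assume that a limit exists: every bound on $d_F$ applies to both the upper and the lower limit of $\ln N/\ln(\ell_N/a)$.

### D. Results

Let

$$\lambda=1+\frac3{2\pi}=1.47746\ldots,\qquad \epsilon=\frac{|L_A-L_B|}{L_A+L_B}.$$

*For any two aggregates,*

$$\mathbb E L_{AB}\ \ge\ g(L_A,L_B)\equiv\frac{L_A+L_B}{2}\left[\max\Big(\lambda,\ \frac54+\frac\epsilon2\Big)+\frac{\epsilon^2}4\right]. \tag{4}$$

*In the hierarchical procedure, at every generation,*

$$\ell_N\ge\frac{3\pi a}{4}\,N^{\nu},\qquad \nu=\log_2\lambda=0.5631\ldots, \tag{5}$$

*and the fractal dimension satisfies*

$$1.05\ \le\ d_F\ \le\ \frac{\ln2}{\ln\lambda}<1.776. \tag{6}$$

*With probability 1, the same bounds hold if $d_F$ is defined with $L_N$ instead of $\ell_N$.*

*In the polydisperse procedure there is a constant $c>0$ such that*

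$$\ell_N\ge c\,a\,N^{0.53},\qquad\text{whence}\quad d_F<1.89. \tag{7}$$

The extension to rearranging aggregates is stated in Section V.

## III. GEOMETRY OF ONE COLLISION

We now prove (4), assuming $L_A\ge L_B$. The difficulty is that two ramified aggregates might penetrate deeply into each other's hulls before they touch.

### A. Excluded area

Connectedness limits such penetration. It is shown in Appendix A that

$$|A-B|\ge|K_A-K_B|-|K_A|-|K_B|. \tag{8}$$

The kinematic formula for plane convex bodies [14] states that the average of $|K_A-K_B|$ over relative orientations is $|K_A|+|K_B|+L_AL_B/(2\pi)$. Hence

$$\langle|M|\rangle\ge\frac{L_AL_B}{2\pi}, \tag{9}$$

however tenuous the aggregates are.

### B. Position of the first contact

Let $F(\mathbf r)$ be a convex function, bounded below, which may depend on $\phi$ but not on $v$. Then

$$\Big\langle\int_JF(\mathbf r^*)\,dp\Big\rangle\ge\Big\langle\int_J\inf_tF(pn+tv)\,dp\Big\rangle+\frac1\pi\Big\langle\int_M|\nabla F|\,d^2r\Big\rangle. \tag{10}$$

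To see this, take a line meeting $M$, with first and last points in $M$ at $t_-$ and $t_+$. Convexity along the line gives

$$F(t_-)+F(t_+)=2\min_{[t_-,t_+]}F+\int_{t_-}^{t_+}|\partial_tF|\,dt.$$

Those two points are the sticking positions for the equally likely directions $v$ and $-v$. The interval $[t_-,t_+]$ contains the whole intersection of the line with $M$. We divide by 2, integrate over $p$ and average. The last term contributes at least $\frac12\langle\int_M|v\cdot\nabla F|\,d^2r\rangle$. Since the angular average of $|\cos|$ is $2/\pi$, (10) follows.

### C. A lower bound on the perimeter

Fix an angle $\beta\in[\pi/3,\pi/2]$, and let $I(m)$ be the arc of half-opening $\beta$ centered on unit vector $m$. By (1), the hull of $A\cup(B+\mathbf r)$ has perimeter

$$\int_0^{2\pi}\max\big(h_A(u),\,h_B(u)+\mathbf r\cdot u\big)\,du.$$

On choosing the second argument within $I(m)$ and the first one elsewhere, we find that this perimeter is at least

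$$F_m(\mathbf r)=L_A+2\sin\beta\ m\cdot\mathbf r+\int_{I(m)}(h_B-h_A)\,du.$$

We apply (10) to $F=\max_mF_m$. This function is a maximum of affine functions whose gradients all have the same norm. It is therefore convex, with $|\nabla F|=2\sin\beta$ almost everywhere. The last term of (10) thus depends only on the *area* of $M$.

Moreover, all along a trajectory,

$$F\ge\max(F_n,F_{-n})=L_A+\frac12\int_{I(n)}(w_B-w_A)\,du+2\sin\beta\,|p-p_0|,$$

with $p_0$ independent of $p$ and $t$. Whatever the value of $p_0$, one has $\int_J|p-p_0|\,dp\ge W^2/4$. Consequently,

$$\overline W\,\mathbb EL_{AB}\ge L_A\overline W+\frac12\Big\langle W(n)\int_{I(n)}(w_B-w_A)\,du\Big\rangle+\frac{\sin\beta}2\langle W^2\rangle+\frac{2\sin\beta}\pi\langle|M|\rangle. \tag{11}$$

### D. Effect of shape anisotropy

Expand the widths as $w_A(u)=\sum_k\hat A_ke^{iku}$ and $w_B(u)=\sum_k\hat B_ke^{iku}$. Only even $k$ occur, with $\hat A_0=L_A/\pi$ and $\hat B_0=L_B/\pi$. The average over $\phi$ cancels all cross terms with $k\ne0$. The second and third terms on the right-hand side of (11) therefore add up to

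$$\beta(\hat B_0^2-\hat A_0^2)+\frac{\sin\beta}2\overline W^2+\sum_{k\neq0}\left[\Big(\frac{\sin\beta}2-\frac{\sin k\beta}k\Big)|\hat A_k|^2+\Big(\frac{\sin\beta}2+\frac{\sin k\beta}k\Big)|\hat B_k|^2\right].$$

Every coefficient in the sum is nonnegative. For $|k|=2$ this follows from $0\le\cos\beta\le1/2$, and for $|k|\ge4$ from $\sin\beta\ge1/2$. The sum can thus be dropped.

We now use (9), divide by $\overline W$ and write $\beta=\pi/2-\eta$. This gives

$$\frac{2\,\mathbb EL_{AB}}{L_A+L_B}\ge1+\frac{2\eta\epsilon}\pi+\frac{3-\epsilon^2}{2\pi}\cos\eta,\qquad0\le\eta\le\frac\pi6. \tag{12}$$

For equal perimeters and $\eta=0$, the right-hand side is $\lambda$. As a check, take two equal disks and $\beta=\pi/2$, and use the true value of $|M|$ in (11). One obtains the exact ratio $1+2/\pi$.

For $\epsilon\le\pi/8$, choose $\eta=4\epsilon/3$. As $\cos\eta\ge1-\eta^2/2$, the right-hand side of (12) is at least

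$$\lambda+\frac{5\epsilon^2}{6\pi}\ge\lambda+\frac{\epsilon^2}4.$$

For $\pi/8\le\epsilon\le1/2$, choose $\eta=\pi/6$. The excess over $\lambda+\epsilon^2/4$ is then a concave function of $\epsilon$. We have just seen that it is nonnegative at $\pi/8$. It is positive at $1/2$, where the two quantities are $1.5457\ldots$ and $1.5399\ldots$. Hence

$$\frac{2\,\mathbb EL_{AB}}{L_A+L_B}\ge\lambda+\frac{\epsilon^2}4\qquad(\epsilon\le1/2). \tag{13}$$

### E. Partners of very different sizes

A second estimate holds for all $\epsilon$. By (1),

$$L_{AB}-L_A=\int_0^{2\pi}\big[h_B(u)+\mathbf r^*\cdot u-h_A(u)\big]_+\,du.$$

For fixed $\phi$, let $Q(u,v)\ge0$ be the integral of this integrand over $p\in J$.

Pick $\mathbf x_u\in A$ with $\mathbf x_u\cdot u=h_A(u)$. For each $s$ in the projection of $B$ on $n$, an interval of length $w_B(n)$, let $\mathbf y(s)$ be the point of $B$ with $\mathbf y\cdot n=s$ that lies farthest along $v$. The point $\mathbf x_u-\mathbf y(s)$ belongs to $M$, so that sticking occurs no later than there on the trajectory through it.

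If $u\cdot v<0$, then $\mathbf r\cdot u$ decreases during the flight. Thus $\mathbf r^*\cdot u\ge h_A(u)-\mathbf y(s)\cdot u$ on that trajectory, and

$$Q(u,v)\ge\int\big[h_B(u)-\mathbf y(s)\cdot u\big]\,ds.$$

The same argument applies to $(-u,-v)$ with the same points $\mathbf y(s)$. On adding both inequalities those points drop out:

$$Q(u,v)+Q(-u,-v)\ge w_B(u)\,w_B(n).$$

By (1), the integral of $Q$ over all pairs with $u\cdot v<0$ is at least $L_B^2$. Eq. (3) then yields

$$\mathbb EL_{AB}\ge L_A+\frac{L_B^2}{2(L_A+L_B)}=\frac{L_A+L_B}2\Big(\frac54+\frac\epsilon2+\frac{\epsilon^2}4\Big). \tag{14}$$

Since $5/4+\epsilon/2>\lambda$ for $\epsilon\ge1/2$, relations (13) and (14) together prove (4).

## IV. GEOMETRIC CHARACTERIZATION OF LARGE AGGREGATES

### A. Fractal dimension

In the hierarchical procedure, (4) implies $\ell_{2N}\ge\lambda\ell_N$. As $\ell_1=3\pi a/4$, this proves (5) and the upper bound in (6).

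Conversely, Appendix B shows that, for any two aggregates and $q=9/8$,

$$\mathbb EL_{AB}^q\le0.963\times2^q\ \frac{L_A^q+L_B^q}2. \tag{15}$$

Iterating, and using $\ell_N^q\le\mathbb EL_N^q$, we get $\ell_N\le CaN^{\nu'}$ for some constant $C$, with

$$\nu'=1+\tfrac89\log_20.963<0.952.$$

This proves the lower bound in (6).

### B. Sample-to-sample fluctuations

The mean $\ell_N$ is not dominated by rare elongated aggregates. Let $\rho_N=\mathbb EL_N^2/\ell_N^2$. Relation (2) and the independence of the partners give

$$\rho_{2N}\le\frac{2\rho_N+2}{\lambda^2}.$$

Since $\rho_1=28/27$ and $24/\lambda^2<11$, one has $\rho_N\le11$ at all generations. The Paley–Zygmund inequality then gives $\mathrm{Prob}(L_N\ge\ell_N/2)\ge1/(4\rho_N)\ge1/44$.

For $2^j\le N$, an $N$-grain aggregate contains $2^j$ independently formed subaggregates of $N/2^j$ grains. By (2), $L_N$ is at least the perimeter of each one, and their mean perimeter is at least $2^{-j}\ell_N$. This yields the first of the following bounds, the second being Markov's inequality:

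$$\mathrm{Prob}\big(L_N<2^{-j-1}\ell_N\big)\le e^{-2^j/44},\qquad\mathrm{Prob}\big(L_N>y\,\ell_N\big)\le\frac{11}{y^2}. \tag{16}$$

If $2^j$ and $y$ are taken of order $\log_2N$, both probabilities are summable over generations. By the Borel–Cantelli lemma, $L_N$ and $\ell_N$ almost surely differ at most by a factor of order $\ln N$. Thus (6) holds for individual aggregates.

### C. Radius of gyration and solid fraction

The same exponent governs the radius of gyration $R_N$ of the grain centers. If $\boldsymbol\Delta$ joins the mean grain positions of the two halves, then $|\boldsymbol\Delta|/2\le R_N\le L_N/2$. Since $\boldsymbol\Delta\cdot n$ differs from $p$ by a constant, (3) gives $\mathbb E|\boldsymbol\Delta|\ge\langle W^2\rangle/(4\overline W)\ge\overline W/4$. With $\ell_N\le2\ell_{N/2}$, we obtain

$$\frac{\ell_N}{8\pi}\le\mathbb ER_N\le\frac{\ell_N}2.$$

A large diameter alone would be compatible with a dense, needle-like shape. However, the hull contains one diameter of each half. Its area is therefore at least $L_AL_B|\sin\chi|/(2\pi^2)$, where the angle $\chi$ between those diameters is uniformly distributed.

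Let $\Phi_N$ be the solid fraction within the hull. The solid area is at most $N\pi a^2/4$. By (5) and (16), for each $\delta>0$ there is a constant $C_\delta$, independent of $N$, such that

$$\mathrm{Prob}\big(\Phi_N\le C_\delta N^{1-2\nu}\big)\ge1-\delta,\qquad2\nu-1=0.1262\ldots \tag{17}$$

*Ballistic aggregation thus produces arbitrarily loose structures, with a solid fraction decaying at least as a power of their mass.*

### D. Polydisperse aggregation

With uniformly chosen pairs, the last collision splits the $N$ grains into $k$ and $N-k$, with $k$ uniform in $\{1,\ldots,N-1\}$ if the partners are listed in random order. Given $k$, the partners are independent products of the same procedure. These are standard properties of Kingman's coalescent [15].

The function $g$ is homogeneous of degree one and nondecreasing in each argument. It is also convex, being the sum of a maximum of linear forms and of $(L_A-L_B)^2/[8(L_A+L_B)]$. Jensen's inequality and (4) give

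$$\ell_N\ge\frac1{N-1}\sum_{k=1}^{N-1}g(\ell_k,\ell_{N-k}). \tag{18}$$

We claim that

$$\int_0^1g\big((1-s)^{0.53},s^{0.53}\big)\,ds>1. \tag{19}$$

By convexity and homogeneity, the contribution of an interval is at least $g(X,Y)/1.53$, where $X$ and $Y$ are the absolute variations of $(1-s)^{1.53}$ and $s^{1.53}$ over it. Three intervals suffice:

| Interval | $X$ | $Y$ | $g(X,Y)$ |
|---|---|---|---|
| $[0,\,0.1]$ | 0.14888 | 0.02951 | 0.15132 |
| $[0.1,\,0.3]$ | 0.27169 | 0.12898 | 0.30234 |
| $[0.3,\,0.5]$ | 0.23315 | 0.18779 | 0.31157 |

The last column adds up to more than $0.7652$, which exceeds $1.53/2$. Symmetry about $s=1/2$ proves (19).

The average of the integrand of (19) over the points $s=k/N$ therefore exceeds 1 for all $N$ beyond some $N_0$. Choose $c$ so that (7) holds up to $N_0$. Relation (18) extends it to all $N$ by induction.

## V. EFFECTS OF REARRANGEMENTS

Contacts have a finite strength, and collisions may rearrange the aggregates and close loops [2]. We now let each collision of the hierarchical procedure be followed by two kinds of motion.

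- *Rolling.* Parts of the aggregate turn rigidly about contact points, in any number of steps. Given the configuration at impact, the expected sum of the absolute angles is at most $\Theta$.
- *Local rearrangement.* Each grain then moves by a distance at most $\delta_N$, with $\delta_N/(a\sqrt N)\to0$.

These restrictions need only hold for large $N$. The motions are otherwise arbitrary, provided the result is an aggregate and the two partners of each collision remain identically distributed. *Then, for $\Theta<2\ln\lambda$,*

$$d_F\le\frac{\ln2}{\ln\lambda-\Theta/2}, \tag{20}$$

*which is below 2 whenever $\Theta\le0.087$.*

### A. Change of perimeter

Place the origin at the pivot of one rolling step, and let $\psi$ be the rotation angle. The support function $h(u,\psi)\ge0$ of the whole aggregate is the maximum of a function of $u$ and of a function of $u-\psi$. Almost everywhere, $\partial_\psi h$ is thus either $0$ or $-h'$, the prime denoting $\partial_u$. As $\int h'\,du=0$,

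$$\Big|\frac{dL}{d\psi}\Big|\le\frac12\int_0^{2\pi}|h'|\,du\le\frac L2. \tag{21}$$

To check the last inequality, take first a smooth, strictly convex hull with the origin inside. The boundary point with normal $u$ lies at distance $r=(h^2+h'^2)^{1/2}$, and $dr=(h'/r)\,ds$ in terms of arc length $s$. Hence $r$ and $h$ are monotonic on the same intervals and coincide at their ends. It follows that $\int|h'|\,du=\int|dr|\le L$. The general case is obtained by approximation.

By (21) and Jensen's inequality, rolling multiplies the perimeter by a factor whose conditional mean is at least $e^{-\Theta/2}$. By (1), the local rearrangement reduces it by at most $2\pi\delta_N$. Since (4) holds for all shapes,

$$\ell_N\ge\lambda e^{-\Theta/2}\ell_{N/2}-2\pi\delta_N.$$

The isoperimetric inequality gives $\ell_N\ge\pi a\sqrt N/2$, so that $\delta_N/\ell_{N/2}\to0$. The lower limit of $\ell_N/\ell_{N/2}$ is therefore at least $\lambda e^{-\Theta/2}$, which proves (20).

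### B. Discussion

For $\Theta=0$ the bound 1.776 is unchanged, even if all aggregates below a fixed size are fully compacted and local rearrangements create many loops. This bound is thus independent of the coordination number, in line with the numerical observation of [2]. Within the hierarchical procedure, local rearrangements alone cannot produce an asymptotic dimension of 1.93.

The following estimate of $\Theta$ is only indicative, and no proof relies on it. With momentum conservation, the typical collision energy stays of order $mV_0^2$, where $m$ is the grain mass and $V_0$ the initial agitation velocity. Rolling dissipates about $\mu_rF_0$ per radian, with $\mu_r$ the rolling friction length and $F_0$ the adhesion force. Comparing these energies, as in [16], suggests $\Theta\sim mV_0^2/(\mu_rF_0)$. Small $\Theta$ then corresponds to low agitation or large RR, the two regimes in which [2] retrieved loop-free aggregates.

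## VI. CONCLUSIONS AND FINAL REMARKS

Planar ballistic cluster–cluster aggregates are fractal up to arbitrarily large sizes. In the hierarchical procedure their dimension lies between 1.05 and 1.776, and their solid fraction decays at least as $N^{-0.126}$. Two effects add up in the growth factor $\lambda=1+1/\pi+1/(2\pi)$. The random impact parameter contributes $1/\pi$, which would not suffice to exceed $\sqrt2$. The remaining $1/(2\pi)$ arises because connected sets cannot cross in the plane.

The bounds enclose the numerical value of about 1.55, but do not determine the exponent. They concern the dilute limit, with no spin during flight and with partners selected independently of their shapes. Crowding at finite density, the unrestricted rolling that occurs without RR, and three-dimensional aggregation are not covered.

## APPENDIX A: EXCLUDED AREA OF CONNECTED AGGREGATES

We prove (8) with winding numbers. Their use for Minkowski sums is classical [17], and no novelty is claimed for this auxiliary inequality.

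Choose finitely many points of $A$ whose hull approximates $K_A$. Join them by polygonal paths within $A$, subdivide at crossings, and extract a spanning tree $T$. Construct a tree $T'\subset-B$ likewise. Areas of convex bodies and of their sums are continuous under such approximations. Denoting the hulls of the trees by $K$ and $K'$, it is thus enough to prove

$$|(K+K')\setminus(T+T')|\le|K|+|K'|. \tag{A1}$$

Orient the edges of polygon $K$ counterclockwise. For an edge $e$, let $\gamma_e$ be the simple path in $T$ with the same ends. Let $\omega_e$ be the winding number of the loop formed by $e$ and by $\gamma_e$ run backwards.

If $e$ is bent slightly outwards, this loop becomes a positively oriented simple curve. Hence $\omega_e$ equals 0 or 1 almost everywhere. We call the set where it equals 1 the *pocket* of $e$. The paths $\gamma_e$ join into a closed path in a tree, which has winding number zero. Therefore $\sum_e\omega_e$ is the indicator function of $K$, and the pocket areas add up to $|K|$. The same holds for $T'$.

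The boundary of $K+K'$ consists of the edges of $K$, each translated by a vertex of $K'$, and of the edges of $K'$, each translated by a vertex of $K$. Every edge occurs once. This boundary is thus the image, under $(\mathbf x,\mathbf y)\mapsto\mathbf x+\mathbf y$, of a closed path in which one point runs along an edge while the other waits at a vertex.

Replace each edge by its tree path. We obtain a closed path in $T\times T'$, which is contractible. Its image $\Gamma$ is contractible within $T+T'$, and so has winding number zero about every point outside $T+T'$.

On the other hand, the winding number of $\Gamma$ equals the indicator function of $K+K'$ minus one translate of the indicator function of each pocket. Almost every point of $(K+K')\setminus(T+T')$ must therefore belong to a translated pocket. This proves (A1).

## APPENDIX B: UPPER BOUND ON THE GROWTH OF THE PERIMETER

Let $w$ be the width of the product of a collision, so that $w\le W$ in all directions. Along $n$, the difference $W-w$ is the overlap of two intervals, and its integral over $p$ is the product of their lengths. Thus

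$$\int_Jw(n)\,dp=W(n)^2-w_A(n)w_B(n). \tag{B1}$$

Widths are sublinear functions of the direction vector. For $0\le\psi\le\pi/4$, this gives

$$w(n\pm\psi)\le\sqrt2\,\big[\sin(\pi/4-\psi)\,w(n)+\sin\psi\ w(n\pm\pi/4)\big].$$

Integrating over $\psi$ and using (1), we find, with $\tau=\sqrt2-1$,

$$L_{AB}\le\int_{\pi/4}^{3\pi/4}W(n+\psi)\,d\psi+\tau\big[W(n+\pi/4)+W(n-\pi/4)+2w(n)\big].$$

With (3), (B1) and the Fourier expansions of Section III D, this becomes

$$\overline W\,\mathbb EL_{AB}\le\Big(\frac\pi2+4\tau\Big)\overline W^2-2\tau\hat A_0\hat B_0+\sum_{k\ne0}c_k\big(|\hat A_k|^2+|\hat B_k|^2\big), \tag{B2}$$

where $k$ is even and

$$c_k=2\tau\Big(1+\cos\frac{k\pi}4\Big)-\frac2k\sin\frac{k\pi}4.$$

One has $c_{\pm2}<0$, $c_{\pm4}=0$, and $c_k\le4\tau$ for all other even $k\ne0$.

By convexity, $w_A+w_A''$ is a nonnegative measure. Its Fourier coefficients are bounded by its mean, whence $|\hat A_k|\le\hat A_0/(k^2-1)$ for $k\ne0$, and similarly for $B$. Furthermore,

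$$\sum_{|k|\ge6,\ k\ \mathrm{even}}\frac1{(k^2-1)^2}=2\Big(\frac{\pi^2-8}{16}-\frac19-\frac1{225}\Big)<0.0026.$$

We insert $\hat A_0\hat B_0=\overline W^2(1-\epsilon^2)/4$ and $\hat A_0^2+\hat B_0^2=\overline W^2(1+\epsilon^2)/2$ into (B2), and obtain

$$\mathbb EL_{AB}\le\overline W\,(3.023+0.210\,\epsilon^2)\le0.963\,(L_A+L_B)(1+0.07\,\epsilon^2). \tag{B3}$$

For $q=9/8$, the binomial coefficients of even order are all positive, and $q(q-1)/2>0.07$. Hence

$$1+0.07\,\epsilon^2\le\frac{(1+\epsilon)^q+(1-\epsilon)^q}2.$$

Finally, (2) gives $L_{AB}^q\le(L_A+L_B)^{q-1}L_{AB}$. Combining these two inequalities with (B3) yields (15).
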